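\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
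\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Iitaka volumes of threefolds without the threefold MMP]{The DCC for Iitaka volumes of log canonical threefolds without the threefold minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Han and Liu proved that the Iitaka volumes of log canonical pairs of dimension $d\le 3$ and Iitaka--Kodaira dimension $0<\kappa<d$, with coefficients in a DCC set of real numbers, satisfy the DCC. We derive this theorem from the theory of log surfaces and the classical Hodge theory of one-parameter families. The proof uses no minimal models, abundance or complements in dimension three, no ACC for log canonical thresholds, and no semi-log canonical or generalized pairs. The canonical bundle formula that it needs is proved directly.
\end{abstract}

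\maketitle
\tableofcontents

\section{Introduction}
Throughout, the ground field is $\CC$.

For a projective log canonical (lc) pair $(X,B)$, put $R_m(X,B)=H^0(X,\sO_X(\lfloor m(K_X+B)\rfloor))$. The order of growth of these spaces is the \emph{Iitaka--Kodaira dimension} $\kappa=\kappa(K_X+B)$. When $\kappa\geq0$, the leading coefficient
\[
\vol_\kappa(K_X+B)=\limsup_{m\to\infty}\frac{\dim R_m(X,B)}{m^\kappa/\kappa!}
\]
is the \emph{Iitaka volume}. Given $\Gamma\subset[0,1]$, let $\gP_\lc^\Gamma(d,\kappa)$ be the class of projective lc pairs of dimension $d$ and Iitaka--Kodaira dimension $\kappa$ with coefficients in $\Gamma$, and let $\Ivol_\lc^\Gamma(d,\kappa)$ be the set of their Iitaka volumes. For $\kappa=d$, this set inherits the descending chain condition (DCC) from $\Gamma$ (\cite{Ale94,HMX14}). The other cases are the subject of a conjecture of Zhan Li \cite[Conjecture 1.6]{Li24}, stated for lc pairs in \cite[Conjecture 1.1]{CHL25}.

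\begin{conj}[DCC of Iitaka volumes]\label{conj}
If $\Gamma\subset[0,1]$ satisfies the DCC and $0<\kappa<d$, then $\Ivol_\lc^\Gamma(d,\kappa)$ satisfies the DCC.
\end{conj}

We give a simpler proof of the main theorem of G.~Chen, J.~Han and W.~Liu \cite[Theorem 1.2]{CHL25}, with arbitrary real coefficients.

\begin{thm}[= Corollary~\ref{cor: main}]\label{thm: main}
For every DCC set $\Gamma\subset[0,1]$ and all integers $0<\kappa<d\le3$, the set $\Ivol_\lc^\Gamma(d,\kappa)$ satisfies the DCC.
\end{thm}

The proof in \cite{CHL25} is a short deduction from five deep results: good minimal models for lc threefolds, the canonical bundle formula for lc-trivial fibrations, the ACC for log canonical thresholds, the boundedness of threefold complements, and Birkar's DCC for volumes of generalized pairs \cite{Bir21}. Complements serve to bound the denominator of the moduli part, through \cite[Proposition 3.1]{CHL24}. Later work goes much further for rational coefficients. Filipazzi and Xu \cite{FX26} bound that denominator by means of the index theorem for semi-log canonical Calabi--Yau pairs, and obtain the conjecture for $\kappa\ge d-3$. In \cite{OAI26a}, the same index theorem is applied to the reduced special fiber produced by a relative minimal model program (MMP). The preprints \cite{OAI26b,HLS26} treat all dimensions, and \cite[Corollary 1.2]{HLS26} gives Conjecture~\ref{conj} for $\Gamma\subset\QQ$. Even for threefolds, these approaches rely on the higher-dimensional MMP and on the general theory of the moduli part.

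We use none of the five results above, and no semi-log canonical pairs. Besides resolution of singularities and the Iitaka fibration, we quote only theorems on normal surfaces and classical Hodge theory over a curve; they are stated in Sections~\ref{sec: surfaces} and \ref{sec: hodge}. From them we prove the following formula. For a positive integer $p$, set
\[
\Gamma_p=\left\{1-\frac{1-b-k/p}{n}\ \middle|\ b\in\Gamma\cup\{0,1\},\ k\in\ZZ_{\ge0},\ n\in\ZZ_{>0}\right\}\cap[0,1].
\]

\begin{thm}\label{thm: cbf}
Let $\Gamma\subset[0,1]$ be a DCC set. There is a positive integer $p$, depending only on $\Gamma$, with the following property. For every $(X,B)\in\gP_\lc^\Gamma(d,\kappa)$ with $0<\kappa<d\le 3$, there are a projective log smooth pair $(Z,B_Z)$ of dimension $\kappa$ and a $\QQ$-divisor $M$ on $Z$ such that
\begin{enumerate}
\item $B_Z\in\Gamma_p$ and $pM$ is integral,
\item $\deg M\ge0$ if $\kappa=1$, and $|pM|$ is base point free if $\kappa=2$, and
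\item $R_m(X,B)\cong H^0(Z,\sO_Z(\lfloor m(K_Z+B_Z+M)\rfloor))$ whenever $p$ divides $m$.
\end{enumerate}
\end{thm}

The proof follows a single pluricanonical form $\omega$ on the generic fiber of the Iitaka fibration. The coefficients of $M$ are the minimal weights of $\omega$ over the valuations of the base. They depend only on function fields and are unchanged by finite covers, so no special model of a degenerate fiber is needed. For curve fibers, we compute them by pairing off points on a line (Proposition~\ref{prop: curve}). A surface fiber which is itself fibered in curves is treated by using this computation twice (Lemma~\ref{lem: fibered}). Up to birational modification and a base change of bounded degree, the only other surface fibers are smooth surfaces with torsion canonical class and klt pairs on $\PP^2$. For these, Noether's formula bounds the monodromy (Lemma~\ref{lem: klt}). Once the denominator of $M$ is bounded, the coefficients of $B_Z$ can be read off from their definition \eqref{eq: t}.

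Several of the ideas are not new. The closest earlier work is that of Fujino and Mori \cite{FM00}, who also work on a resolution, bound denominators by a Betti number of a cyclic cover, and deduce the shape of the discriminant from that bound. Todorov and Xu \cite{TX09} applied their method to klt surface fibers with rational coefficients. Lemma~\ref{lem: klt} is an easy case of these results, which we prove in full. Proposition~\ref{prop: curve} is an explicit form of results of Kawamata \cite{Kaw97} and Prokhorov--Shokurov \cite[Theorem 8.1]{PS09} (see also \cite{Flo13}), with the classical bracket invariants of \cite{Kem94} in place of moduli spaces of pointed curves. Weights of forms come from \cite{KS06,MN15}, and they are applied to moduli denominators in \cite{OAI26b}. Our contribution is the reduction of all other surface fibers, including every non-klt one, to the formula on a line, and the resulting proof of Theorem~\ref{thm: main}.

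\medskip

\noindent{\bf Notation and Conventions.}
\begin{itemize}[leftmargin=*]
\item We write $B\in\Gamma$ when the coefficients of $B$ belong to $\Gamma$, and $\sum A$ for the set of finite sums of elements of $A$. If $A\subset\RR_{\ge0}$ satisfies the DCC, so does $\sum A$.
\item A \emph{fibration} is a surjective morphism of normal projective varieties with geometrically connected fibers. We abbreviate simple normal crossing to snc.
\item A \emph{function field} is a finitely generated extension $K$ of $\CC$. Its algebraic closure $\overline K$ is abstractly isomorphic to $\CC$, so theorems on complex varieties hold over $\overline K$.
\end{itemize}

\section{Preliminaries}
Our terminology for pairs and their singularities is that of \cite{KM98}.

\subsection{Valuations and weights}
A \emph{valuation} of a function field $L$ means $w=c\cdot\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal projective model of $L$. We often write $E$ for $\ord_E$. Let $K\subset L$ be a function subfield. The restriction $w|_K$ is either a valuation in this sense or trivial (\cite[Lemma 4.1]{BHJ17}); in the second case $w$ is called \emph{horizontal}. Every valuation of $K$ is such a restriction.

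Let $n$ be the transcendence degree of $L/K$. An \emph{$r$-canonical form} of $L/K$ is a nonzero element $\omega$ of $(\bigwedge^n\Omega_{L/K})^{\otimes r}$; for $r=1$ we say \emph{canonical form}. If $K=\CC$, its \emph{weight} is
\[
\wt_\omega(c\cdot\ord_E)=c\left(1+\tfrac1r\ord_E\omega\right).
\]
In general, choose a canonical form $\eta$ of $K/\CC$ and put
\[
\wt_\omega(w)=\wt_{\omega\wedge\eta^r}(w)-\wt_\eta(w|_K),
\]
where the last term is $0$ for horizontal $w$. This does not depend on $\eta$. We use the following rules.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} For $g\in L^*$, we have $\wt_{g\omega}(w)=\wt_\omega(w)+w(g)/r$. Powers of $\omega$ have the same weight as $\omega$, and the weight of a product of canonical forms is the mean of their weights.
\item\label{W2} If $K\subset K'\subset L$, $\omega'$ is an $r$-canonical form of $L/K'$, and $\theta$ is a canonical form of $K'/K$, then $\wt_{\omega'\wedge\theta^r}(w)=\wt_{\omega'}(w)+\wt_\theta(w|_{K'})$.
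\item\label{W3} If $F$ is a normal projective model of $L$ over $K$ and $E$ is horizontal, then $\wt_\omega(E)$ is the log discrepancy of $E$ for the sub-pair $(F,-\frac1r\dv_F\omega)$.
\item\label{W4} Let $L'/L$ and $K'/K$ be finite, with $K'\subset L'$. The weight of $\omega$, as a form of $L'/K'$, at a valuation $w'$ of $L'$ is $\wt_\omega(w'|_L)$.
\item\label{W5} Let $n=1$, let $u\in L$ be transcendental over $K$, and let $v=w|_K$ be nontrivial. Then $\wt_{du/u}(w)\ge0$. Equality holds if $w(u)=0$ and the residue of $u$ is transcendental over the residue field of $v$.
\end{enumerate}
The first three follow from the definitions, and \ref{W4} is the Riemann--Hurwitz formula. For \ref{W5}, take $\eta=\bigwedge_i dt_i/t_i$, where $t_1$ is a uniformizer of $v$ and the other $t_i$ lift a transcendence basis of its residue field. Then $\wt_\eta(v)=0$. The form $du/u\wedge\eta$ has at most a simple pole along any divisor, and under the stated condition its residue at $w$ is nonzero.

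\begin{defn}
The \emph{minimal weight} of $\omega$ over a valuation $v$ of $K$ is
\[
\mu_\omega(v)=\inf\{\wt_\omega(w)\mid w|_K=v\}.
\]
\end{defn}

\begin{lem}\label{lem: base change}
\begin{enumerate}
\item Replacing $L$ by a finite extension does not change $\mu_\omega$.
\item Suppose that $K$ is algebraically closed in $L$, and let $K'/K$ be finite. The minimal weight of $\omega$, as a form of $LK'/K'$, over a valuation $v'$ of $K'$ is $\mu_\omega(v'|_K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from \ref{W4}. In (2), we may pass to the Galois closure and assume that $K'/K$ is Galois. Its group acts on $LK'$, fixes $L$, and is transitive on the extensions of $v=v'|_K$ to $K'$. Hence every valuation of $L$ over $v$ extends to a valuation of $LK'$ over $v'$, and \ref{W4} applies.
\end{proof}

\begin{lem}\label{lem: snc}
Let $K=\CC(Z)$ for a smooth projective curve $Z$, and suppose that the horizontal weights of $\omega$ are nonnegative. Let $z\in Z$, and let $f\colon Y\to Z$ be a smooth projective model of $L$ on which $\Supp\dv(\omega\wedge\eta^r)\cup f^{-1}(z)$ is snc. If $f^*z=\sum n_EE$, then
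\[
\mu_\omega(z)=\min_E\frac{\wt_\omega(E)}{n_E}.
\]
In particular, $M_\omega:=\sum_{z\in Z}\mu_\omega(z)\,z$ is a $\QQ$-divisor on $Z$.
\end{lem}
\begin{proof}
Let $c$ be the minimum on the right; clearly $\mu_\omega(z)\le c$. Let $t$ be a local parameter at $z$. Near $f^{-1}(z)$, the divisor $-\frac1r\dv(\omega\wedge(dt/t)^r)+cf^*z$ has snc support and coefficients at most $1$. Its log discrepancy at a valuation $w$ with $w|_K=\ord_z$ is therefore nonnegative, and it equals $\wt_\omega(w)-c$. This proves the formula. A single model $Y$ serves for all but finitely many $z$, and for almost all of these the formula gives $0$.
\end{proof}

\subsection{Log surfaces}\label{sec: surfaces}
We use the classical minimal model theory of surfaces over a function field $K$ in the following form.

\begin{thm}\label{thm: mmp}
Let $F$ be a smooth projective geometrically connected surface over $K$.
\begin{enumerate}
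\item {\rm(\cite[III.2]{Kol96})} There is a birational morphism over $K$ from $F$ to a smooth surface which has nef canonical divisor, or is a conic bundle over a curve, or is a del Pezzo surface.
\item {\rm(\cite{Fuj84,Tan18})} If $(F,B)$ is log smooth, $B\in[0,1]\cap\QQ$ and $\kappa(K_F+B)=0$, then there is a birational morphism $\rho\colon F\to F_0$ over $K$ such that $(F_0,\rho_*B)$ is a projective lc pair and $K_{F_0}+\rho_*B\sim_\QQ0$.
\end{enumerate}
\end{thm}

We also need two boundedness theorems for normal surfaces.

\begin{thm}\label{thm: surfaces}
Let $\Lambda\subset[0,1]$ be a DCC set.
\begin{enumerate}
\item The volumes $\vol(K_S+\Delta)$ of projective log smooth surfaces $(S,\Delta)$ with $\Delta\in\Lambda$ satisfy the DCC.
\item There is a positive integer $r$ such that $r(K_S+\Delta)\sim0$ for every projective lc pair $(S,\Delta)$ of dimension at most $2$ with $\Delta\in\Lambda\cap\QQ$ and $K_S+\Delta\sim_\QQ0$.
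\end{enumerate}
\end{thm}

Part (1) is Alexeev's theorem \cite{Ale94}; see also \cite[Theorem 1.3]{HMX14}. It cannot be avoided, since Theorem~\ref{thm: main} implies it by taking products with an elliptic curve. In (2), the coefficients lie in a finite set by the global ACC for surfaces (\cite{Ale93}; see also \cite[Theorem 1.5]{HMX14}), and then \cite[Corollary 1.11]{PS09} applies. We use (2) once, on the generic fiber, and never on a degenerate fiber.

\subsection{Direct images over a curve}\label{sec: hodge}

\begin{thm}\label{thm: hodge}
Let $f\colon Y\to Z$ be a fibration from a smooth projective threefold to a curve, and put $\sE_{Y/Z}=f_*\sO_Y(K_{Y/Z})$.
\begin{enumerate}
\item {\rm(\cite{Fuj78})} Every quotient line bundle of $\sE_{Y/Z}$ has nonnegative degree.
\item {\rm(\cite{Sch73})} The eigenvalues of the local monodromy at $z\in Z$, acting on $H^2(Y_t,\QQ)$ for a smooth fiber $Y_t$, are roots of unity.
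\item {\rm(\cite[Theorem 2.6]{Kol86})} If this monodromy is unipotent, then near $z$ the sheaf $\sE_{Y/Z}$ is the canonical extension of the Hodge bundle $H^{2,0}$. Consequently, if $\pi\colon Z'\to Z$ is a finite cover of smooth curves and $Y'$ is a resolution of $Y\times_ZZ'$, then $\sE_{Y'/Z'}=\pi^*\sE_{Y/Z}$ near $\pi^{-1}(z)$.
\end{enumerate}
\end{thm}

\section{Minimal weights of Calabi--Yau forms}

\begin{defn}
Let $F$ be a smooth projective geometrically connected variety over a function field $K$. An $r$-canonical form $\omega$ of $K(F)/K$ is \emph{Calabi--Yau on $F$} if $\Delta:=-\frac1r\dv_F\omega$ is effective and $(F,\Delta)$ is lc.
\end{defn}

By \ref{W3}, this says that all horizontal weights are nonnegative, and that prime divisors on $F$ have weight at most $1$. The property is preserved by finite extensions of $K$ and by birational morphisms onto smooth varieties.

\subsection{Curves}

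\begin{prop}\label{prop: curve}
For each $r$ there is a positive integer $q$ with the following property. If $\omega$ is a Calabi--Yau $r$-canonical form on a curve $F$ over a function field $K$, then there are $g_1,\dots,g_s\in K^*$ such that
\[
q\,\mu_\omega(v)=-\min_i v(g_i)\qquad\text{for every valuation $v$ of $K$.}
\]
In particular, if $K$ is the function field of a curve, then $qM_\omega$ is integral and $\deg M_\omega\ge0$.
\end{prop}
\begin{proof}
The last assertion follows from the formula, which gives $qM_\omega\ge-\dv g_1$. We may always replace $q$ by a multiple, by raising the $g_i$ to a power.

\medskip
\noindent\textbf{Step 1.} Suppose that $F=\PP^1_K$ and that all points of $\Supp\Delta$ are $K$-rational. In a suitable coordinate $x$, we have $r\Delta=\sum_{i=1}^{2r}[a_i]$ with $a_i\in K$. No value occurs more than $r$ times, since $(F,\Delta)$ is lc. When $a_i\ne a_j$, put $u_{ij}=(x-a_i)/(x-a_j)$.

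A \emph{matching} $\sigma$ is a partition of $\{1,\dots,2r\}$ into $r$ pairs $(i,j)$ with $a_i\neq a_j$. Comparing divisors gives
\[
\prod_{(i,j)\in\sigma}\frac{du_{ij}}{u_{ij}}=g_\sigma\,\omega\qquad\text{with } g_\sigma\in K^*.
\]
We claim that matchings exist and that
\begin{equation}\label{eq: matching}
r\,\mu_\omega(v)=-\min_\sigma v(g_\sigma).
\end{equation}
By \ref{W1} and \ref{W5}, we have $r\wt_\omega(w)+v(g_\sigma)\ge0$ for every $\sigma$ and every $w$ over $v$. It remains to find $\sigma$ and $w$ for which equality holds.

For $a_i\ne a_j$, let $D_{ij}=\{k\mid v(a_k-a_i)\ge v(a_j-a_i)\}$. When $v(a_j-a_i)$ is minimal, $D_{ij}$ contains all $2r$ indices. Among the pairs with $\#D_{ij}>r$, choose one with $v(a_j-a_i)$ maximal. Reduce the points modulo $v$ in the coordinate $x'=(x-a_i)/(a_j-a_i)$. Fewer than $r$ of them reduce to $\infty$. Suppose that more than $r$ had the same finite reduction. These are not all equal, so we can choose $a_k\neq a_l$ among them with $v(a_l-a_k)$ minimal. Then $\#D_{kl}>r$ and $v(a_l-a_k)>v(a_j-a_i)$, a contradiction.

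Thus every reduction is shared by at most $r$ of the points. List the points so that those with equal reduction are consecutive, and let $\sigma$ pair the $k$-th with the $(k+r)$-th. Paired points then have distinct reductions. Let $w$ be the Gauss valuation $w(\sum c_kx'^k)=\min_k v(c_k)$. For each pair $(k,l)\in\sigma$, some $K^*$-multiple of $u_{kl}$ is a $w$-unit with nonconstant reduction. Scaling does not change the relative form $du_{kl}/u_{kl}$, so its weight at $w$ is $0$ by \ref{W5}. This proves \eqref{eq: matching}.

\medskip
\noindent\textbf{Step 2.} Suppose that $F$ has genus $0$. The splitting field $K'$ of $\Supp\Delta$ is Galois over $K$, of degree $e$ dividing $(2r)!$, and Step 1 applies over $K'$. Introduce variables $T_\sigma$, and let the $g_i$ be the nonzero coefficients of the polynomial
\[
\prod_{\tau\in\Gal(K'/K)}\ \sum_\sigma\tau(g_\sigma)\,T_\sigma .
\]
They lie in $K$. If $v'$ extends $v$ to $K'$, then Gauss's lemma, \eqref{eq: matching} and Lemma~\ref{lem: base change}(2) give
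\[
\min_iv(g_i)=\sum_\tau\min_\sigma v'(\tau g_\sigma)=-er\,\mu_\omega(v).
\]

\medskip
\noindent\textbf{Step 3.} Otherwise $F$ has genus $1$ and $\Delta=0$. Over a finite extension of $K$, the curve $F$ becomes isomorphic to its Jacobian $y^2=x^3+ax+b$, where $a,b\in K$. Translations act trivially on regular differentials, so $\omega$ corresponds to $h\,(dx/y)^r$ with $h\in K^*$. The square of this form is the pullback of
\[
\frac{h^2\,(dx)^{2r}}{(x^3+ax+b)^r},
\]
which is a Calabi--Yau $2r$-canonical form on $\PP^1_K$. By both parts of Lemma~\ref{lem: base change}, it has the same minimal weights as $\omega$, and Step 2 applies.
\end{proof}

\subsection{Surfaces}
In this subsection, $K=\CC(Z)$ for a smooth projective curve $Z$, and $\omega$ is a Calabi--Yau $r$-canonical form on a surface $F$ over $K$. \emph{Bounded} means bounded in terms of $r$.

\begin{prop}\label{prop: surface}
We have $\deg M_\omega\ge0$, and $pM_\omega$ is integral for some positive integer $p$ depending only on $r$.
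\end{prop}

By Lemma~\ref{lem: base change}(2), a finite base change $\pi\colon Z'\to Z$ replaces $M_\omega$ by $\pi^*M_\omega$. If $p\,\pi^*M_\omega$ is integral, then so is $(\deg\pi)!\,pM_\omega$. In proving the proposition, we may therefore replace $K$ by an extension of bounded degree. We begin with two special cases.

\begin{lem}\label{lem: fibered}
Proposition~\ref{prop: surface} holds if there is a fibration $F\to C$ onto a curve over $K$.
\end{lem}
\begin{proof}
Choose a canonical form $\theta$ of $K(C)/K$ and write $\omega=\omega'\wedge\theta^r$. By \ref{W2}, the form $\omega'$ is Calabi--Yau on the generic fiber of $F\to C$. Proposition~\ref{prop: curve} gives $q$, depending only on $r$, and $g_i\in K(C)^*$ such that, for every valuation $u$ of $K(C)$,
\[
\phi(u):=\inf_{w|_{K(C)}=u}\wt_\omega(w)=\wt_\theta(u)+\mu_{\omega'}(u)=\wt_\theta(u)-\frac1q\min_iu(g_i).
\]
By definition, $\mu_\omega(v)=\inf_{u|_K=v}\phi(u)$. Moreover, $0\le\phi(P)\le1$ for every closed point $P$ of $C$. Indeed, horizontal weights of $\omega$ are nonnegative, and a component of the fiber of $F$ over $P$ has weight at most $1$ and multiplicity at least $1$.

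Fix $z\in Z$. Choose a smooth projective surface $T\to Z$ with function field $K(C)$ on which the moving part of the linear system spanned by the $g_i$ is free. We also arrange that $G:=\min_i\dv_Tg_i$, $\dv_T(\theta\wedge\eta)$ and the fiber over $z$ are supported on one snc divisor $\Sigma$. Let $g$ be a general $\CC$-linear combination of the $g_i$. By Bertini's theorem, $\dv_Tg=G+H$ with $H\ge0$ and $H+\Sigma$ reduced and snc. The $q$-canonical form $\vartheta=\theta^q/g$ satisfies
\begin{equation}\label{eq: compare}
\wt_\vartheta\le\phi,\qquad\text{with equality at each prime divisor of $T$ not contained in $H$.}
\end{equation}

The generic fiber of $T\to Z$ is $C$. At a closed point $P$ of $C$, the weight of $\vartheta$ is $1-1/q$ if $P$ lies on $H$, and $\phi(P)$ otherwise. Hence $\vartheta$ is Calabi--Yau on $C$. By Proposition~\ref{prop: curve} again, $\deg M_\vartheta\ge0$ and $pM_\vartheta$ is integral, where $p$ depends only on $q$.

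By \eqref{eq: compare}, we have $M_\omega\ge M_\vartheta$, so $\deg M_\omega\ge0$. By Lemma~\ref{lem: snc}, $\mu_\vartheta(z)$ is computed by a component of the fiber of $T$ over $z$, and equality holds in \eqref{eq: compare} at that component. Thus $\mu_\omega(z)=\mu_\vartheta(z)\in\frac1p\ZZ$. Since $p$ does not depend on $z$, the lemma follows.
\end{proof}

\begin{lem}[cf.~{\cite[Theorem 3.1]{FM00}}]\label{lem: klt}
Proposition~\ref{prop: surface} holds if $\Delta=0$, or if $F=\PP^2_K$ and $(F,\Delta)$ is klt.
\end{lem}
\begin{proof}
Write $\omega=h\beta^r$ for a canonical form $\beta$, and put $L'=K(F)(h^{1/r})$ and $\alpha=h^{1/r}\beta$. The algebraic closure of $K$ in $L'$ has degree at most $r$, so we may assume that it is $K$. Let $V$ be a smooth projective model of $L'$ over $K$. Since $(F,\Delta)$ is klt, \ref{W4} shows that the horizontal weights of $\alpha$ are positive. Thus $\alpha$ is a regular $2$-form on $V$, and by Theorem~\ref{thm: mmp}(1) we may take $K_V$ to be nef. By Lemma~\ref{lem: base change}(1), we have $M_\alpha=M_\omega$.

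The geometric genus of $V$ is bounded. If $\Delta=0$, the normalization of $F$ in $L'$ is \'etale over $F$, and $\alpha$ has no zeros on it; hence $p_g(V)=1$. If $F=\PP^2_K$, then $\omega=(dx\wedge dy)^r/Q(x,y)$ with $\deg Q\le3r$. So $V$ is birational to a component of the surface $u^r=Q(x,y)$, and $p_g(V)\le\binom{3r-1}{3}$. Noether's formula now bounds the second Betti number:
\begin{equation}\label{eq: noether}
b_2(V_{\overline K})=10+12p_g(V)-8h^1(\sO_V)-K_V^2\le10+12p_g(V).
\end{equation}

Let $f\colon Y\to Z$ be a smooth projective model with generic fiber $V$. Then $\alpha$ is a rational section of the vector bundle $\sE_{Y/Z}$, and we claim that
\begin{equation}\label{eq: order}
\text{the order of $\alpha$ at $z\in Z$ is }\lceil\mu_\omega(z)\rceil.
\end{equation}
Let $t$ be a local parameter at $z$ and $k$ an integer. The section $t^{-k}\alpha$ is regular at $z$ exactly when the form $t^{1-k}\alpha\wedge dt/t$ is regular near $f^{-1}(z)$. This can be tested on any smooth projective model, in particular on one as in Lemma~\ref{lem: snc}. There it says that $\wt_\alpha(E)+(1-k)n_E>0$ for every component $E$ of the fiber, that is, $k<\mu_\omega(z)+1$. This proves \eqref{eq: order}, which holds equally after any finite base change.

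A root of unity of order $l$ which is an eigenvalue of a local monodromy satisfies $\varphi(l)\le b_2(V_{\overline K})$, where $\varphi$ is Euler's function. By \eqref{eq: noether} and Theorem~\ref{thm: hodge}(2), there is an integer $p$, depending only on $r$, such that the $p$-th power of every local monodromy is unipotent. Make a base change with ramification index $p$ at a point over $z$, and then a second one with ramification index $e$ over that point. Theorem~\ref{thm: hodge}(3) applies to the second base change, and \eqref{eq: order} gives
\[
\lceil ep\,\mu_\omega(z)\rceil=e\,\lceil p\,\mu_\omega(z)\rceil .
\]
Taking $e$ with $e\mu_\omega(z)\in\ZZ$, we get $p\,\mu_\omega(z)\in\ZZ$.

To prove that $\deg M_\omega\geq0$, we may make any finite base change, so we assume that $M_\omega$ is integral. The cyclic group $\Gal(L'/K(F))$ acts on $\sE_{Y/Z}$, since this sheaf is a birational invariant, and $\alpha$ is an eigenvector. Any nonzero regular $2$-form on $V$ with the same character is $g\alpha$ for some $g\in K(F)^*$. Its horizontal weights are positive, so $\ord_Eg>-\wt_\omega(E)\ge-1$ for every curve $E\subset F$. Hence $g$ has no poles, and $g\in K$. The direct summand of $\sE_{Y/Z}$ belonging to this character therefore has rank one. It is $\sO_Z(M_\omega)$ by \eqref{eq: order}, and Theorem~\ref{thm: hodge}(1) gives $\deg M_\omega\ge0$.
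\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: surface}]
By Lemma~\ref{lem: klt}, we may assume that $\Delta\ne0$, so that $K_F$ is not pseudo-effective. By Theorem~\ref{thm: mmp}(1) and Lemma~\ref{lem: fibered}, we may then assume that $F$ is a del Pezzo surface.

Suppose that $F_{\overline K}\not\cong\PP^2$, so that $F_{\overline K}$ has a fibration onto $\PP^1$. The Galois group acts on $\Pic(F_{\overline K})$, a lattice of rank at most $9$, through a finite group, and such a group has bounded order. After an extension of bounded degree, the action is trivial. The sum of the conjugates of a fiber then defines the fibration over $K$, and Lemma~\ref{lem: fibered} applies.

Otherwise $F=\PP^2_K$, by Tsen's theorem. By Lemma~\ref{lem: klt}, we may assume that $(F,\Delta)$ is not klt. Then $\mult_x\Delta\ge1$ at some geometric point $x$ (\cite[Proposition 9.5.13]{Laz04}). We can choose $x$ of bounded degree over $K$. Indeed, if $\lfloor\Delta\rfloor\neq0$, we intersect it with a general line. If $\lfloor\Delta\rfloor=0$, then $x$ is a singular point of the reduced curve $\Supp\Delta$, whose degree is at most $3r$. Extend $K$ so that $x$ is rational, and blow it up. The exceptional curve has coefficient $\mult_x\Delta-1\ge0$ in the crepant boundary, so $\omega$ is Calabi--Yau on the blow-up. Lemma~\ref{lem: fibered} applies to the projection from $x$.
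\end{proof}

\section{The DCC for Iitaka volumes}

\subsection{The form on the generic fiber}
Let $\Gamma\subset[0,1]$ be a DCC set, and let $(X,B)\in\gP_\lc^\Gamma(d,\kappa)$ with $0<\kappa<d\le3$. We may assume that $0,1\in\Gamma$. Passing to a log resolution, with the strict transform of $B$ plus the reduced exceptional divisor as boundary, does not change the spaces $R_m(X,B)$. We may therefore assume that $(X,B)$ is log smooth and that its Iitaka fibration is a morphism $f\colon X\to Z$ onto a smooth projective variety of dimension $\kappa$. The generic fiber $(F,B_F)$, defined over $K=\CC(Z)$, satisfies $\kappa(K_F+B_F)=0$. Iitaka's theorem applies with real coefficients, because $K_X+B$ is $\QQ$-linearly equivalent to an effective $\RR$-divisor, and such a divisor lies between two positive multiples of its support (see \cite[II.3]{Nak04}).

\begin{lem}\label{lem: form}
There are a positive integer $r$, depending only on $\Gamma$, and an $r$-canonical form $\omega$ of $\CC(X)/K$ such that $\frac1r\dv_F\omega+B_F\ge0$ and $\omega$ is Calabi--Yau on some smooth projective model of $F$.
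\end{lem}
\begin{proof}
Choose a $k$-canonical form $\omega_0$ on $F$, for some $k$, with $G:=\frac1k\dv_F\omega_0+B_F\ge0$. Every component of $B_F$ with irrational coefficient lies in $\Supp G$. Lower these coefficients slightly to rational numbers, so that the resulting boundary $B'$ gives an effective divisor $G'=\frac1k\dv_F\omega_0+B'$ with the same support as $G$. Then $\kappa(K_F+B')=0$.

Let $\rho\colon F\to F_0$ be given by Theorem~\ref{thm: mmp}(2), or be the identity if $F$ is a curve. Since $0\le\rho_*G'\sim_\QQ0$, we have $\rho_*G'=0$. So all the modified components are contracted, and $\rho_*B'\in\Gamma\cap\QQ$. By Theorem~\ref{thm: surfaces}(2), $r(K_{F_0}+\rho_*B')$ has a nonzero section over $\overline K$, and hence over $K$, for some $r$ depending only on $\Gamma$. This section is a form $\omega$ with $\dv_{F_0}\omega=-r\rho_*B'$. As $\omega^k/\omega_0^r\in K^*$, we have $\frac1r\dv_F\omega+B_F=G\geq0$. Finally, $\omega$ is Calabi--Yau on the minimal resolution of $F_0$, where the crepant boundary is effective.
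\end{proof}

\subsection{Proofs of Theorems~\ref{thm: main} and \ref{thm: cbf}}

\begin{proof}[Proof of Theorem~\ref{thm: cbf}]
Take $r$ and $\omega$ from Lemma~\ref{lem: form}. Apply Proposition~\ref{prop: curve} if $d-\kappa=1$, and Proposition~\ref{prop: surface} if $(d,\kappa)=(3,1)$. Let $p$ be a common multiple of $r$ and of the integers in these two propositions. Then $p$ depends only on $\Gamma$, and $p\,\mu_\omega(P)\in\ZZ$ for every prime divisor $P$ over $Z$.

Let $E$ be a vertical prime divisor \emph{on $X$}, with coefficient $b_E$ in $B$. We have $\ord_E|_K=n_E\ord_P$ for a positive integer $n_E$ and a prime divisor $P$ over $Z$, and we write $E\mapsto P$. Only finitely many $E$ correspond to a given $P$. Define
\begin{equation}\label{eq: t}
t_E=\frac{1-b_E-\bigl(\wt_\omega(E)-n_E\,\mu_\omega(P)\bigr)}{n_E},\qquad t_P=\max\bigl(\{0\}\cup\{t_E\mid E\mapsto P\}\bigr).
\end{equation}
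The number $\wt_\omega(E)-n_E\mu_\omega(P)$ lies in $\frac1p\ZZ$, and it is nonnegative by the definition of $\mu_\omega$. Hence $1-t_P\in\Gamma_p$ for every $P$ over $Z$. For all but finitely many $P$ on $Z$, we have $\mu_\omega(P)=0$, and some $E\mapsto P$ has $n_E=1$ and $b_E=\wt_\omega(E)=0$. For such $P$ we get $t_P=1$. On $Z$, and on each higher smooth model, we can thus define
\[
K_Z=\dv\eta,\qquad B_Z=\sum_P(1-t_P)P,\qquad M=\sum_P\mu_\omega(P)P.
\]

If $\kappa=1$, then (1) and (2) hold, and $P$ lies on $Z$ whenever $E\mapsto P$. If $\kappa=2$, we arrange the same by blowing up $Z$, leaving $X$ unchanged. First extract the divisors $P$ corresponding to the finitely many $E$ that $f$ contracts to points. Then resolve the base locus of the functions $g_i$ of Proposition~\ref{prop: curve}, so that $qM=-\min_i\dv g_i$ is free. Finally, make the support of $B_Z$ snc.

It remains to prove (3). The nonzero elements of $R_m(X,B)$ are the $m$-canonical forms $s$ of $\CC(X)/\CC$ such that
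\begin{equation}\label{eq: section}
\wt_s(E)\ge1-b_E\qquad\text{for every prime divisor $E$ on $X$.}
\end{equation}
Let $p$ divide $m$. Since $\kappa(K_F+B_F)=0$, every such $s$ equals $g\,(\omega\wedge\eta^r)^{m/r}$ for some $g\in K^*$. For any form $s$ of this shape, put
\[
\delta_P=\inf_{w|_K=\ord_P}\wt_s(w)=\frac1m\ord_Pg+1+\ord_P\eta+\mu_\omega(P).
\]
For horizontal $E$, inequality \eqref{eq: section} holds by Lemma~\ref{lem: form}. For $E\mapsto P$, we have
\[
\wt_s(E)=\wt_\omega(E)+n_E\bigl(\delta_P-\mu_\omega(P)\bigr),
\]
so \eqref{eq: section} is equivalent to $\delta_P\ge t_E$. Moreover, if $s\in R_m(X,B)$, then $-\frac1m\dv s\le B$. As $(X,B)$ is lc, all weights of $s$ are then nonnegative, so $\delta_P\ge0$ for every $P$.

It follows that $s\in R_m(X,B)$ if and only if $\delta_P\ge t_P$ for every prime divisor $P$ on $Z$. But $\delta_P-t_P$ is the coefficient of $P$ in $\frac1m\dv g+K_Z+B_Z+M$. Hence $s\mapsto g$ is the isomorphism required in (3).
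\end{proof}

\begin{cor}\label{cor: main}
Conjecture~\ref{conj} is true for $d\le3$.
\end{cor}
\begin{proof}
Take $p$, $(Z,B_Z)$ and $M$ as in Theorem~\ref{thm: cbf}. The nonnegative numbers of the form $1-b-k/p$ satisfy the ascending chain condition, and so do their quotients by positive integers. Thus $\Gamma_p$ is a DCC set. It contains $1/p$.

The Iitaka volume of an $\RR$-divisor can be computed along the multiples of $p$. Indeed, in each residue class modulo $p$ in which nonzero sections occur, fix one such section, say of degree $m_0$. For $m$ in that class, multiplication by its $(p-1)$-st power embeds the sections of degree $m$ into those of degree $m+(p-1)m_0$, which is divisible by $p$. Theorem~\ref{thm: cbf}(3) therefore gives
\[
\vol_\kappa(K_X+B)=\vol(K_Z+B_Z+M).
\]

If $\kappa=1$, this number is $2g(Z)-2+\deg B_Z+\deg M$. Since $2g(Z)+\deg M\in\frac1p\ZZ_{\ge0}$, it belongs to the DCC set $-2+\sum\Gamma_p$.

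If $\kappa=2$, choose a general member $H\in|pM|$. The pair $(Z,B_Z+\frac1pH)$ is log smooth with coefficients in $\Gamma_p$, and $\vol_2(K_X+B)=\vol(K_Z+B_Z+\frac1pH)$. By Theorem~\ref{thm: surfaces}(1), this number belongs to a DCC set depending only on $\Gamma$.
\end{proof}

\end{document}
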